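\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LCn}{\Lambda^2\C^n}
\newcommand{\SCn}{S^2\C^n}
\newcommand{\st}{\tilde s}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\csm}{c^{sm}}
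\DeclareMathOperator{\ssm}{s^{sm}}
\DeclareMathOperator{\mC}{mC}

\title{Characteristic classes of symmetric orbits and two-step positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the Segre-Schwartz-MacPherson class of every orbit of every symmetric subgroup on a flag variety. We prove the Schur alternation conjecture of Promtapan and Rim\'anyi in a stronger, explicit form, determine the spherical subgroups for which the positivity proposed by Feh\'er and Rim\'anyi holds, and lift that positivity to K theory.
\end{abstract}

\maketitle

\section{Introduction}

Rank conditions on a bilinear form define some of the basic degeneracy loci. Their fundamental classes are known at two levels of generality:
\begin{itemize}
\item for the loci $\Sigma^\wedge_{n,r}\subset\LCn$ and $\Sigma^S_{n,r}\subset \SCn$ of forms of corank $r$, they are the Schur $P$- and $Q$-functions $P_{r-1,\ldots,1}$ and $Q_{r,\ldots,1}$ \cite{JLP,HT,Pr};
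\item for an orbit of a symmetric, or more generally spherical, subgroup on a flag variety $G/B$, Brion's formula \cite{Br} gives the Schubert expansion.
\end{itemize}
The second setting contains the first. The orbits of $\Sp_N$ and $\Ort_N$ on complete flags describe all rank conditions that can be imposed on a form relative to a flag \cite{Wy}. This paper treats the Segre-Schwartz-MacPherson (SSM) deformation at both levels.

\subsection{Two-step positivity}
Feh\'er and Rim\'anyi \cite{FR} proposed to expand SSM classes in the SSM classes $\st_\lambda$ of Schubert cells. They proved that the coefficients are nonnegative for the rank loci of linear maps, and expected the same for quivers and other natural varieties. Promtapan and Rim\'anyi \cite{PR} found sieve and interpolation formulas for $\Sigma^\wedge_{n,r}$ and $\Sigma^S_{n,r}$, and made two conjectures. Conjecture 6.2 there concerns the $\st_\lambda$-expansions, and Rim\'anyi \cite{R} recently proved it by refined Littlewood identities. The skew-symmetric coefficients are $0$ or $1$, while the symmetric ones are coefficients of Chebyshev polynomials. Conjecture 6.1 says that the Schur expansions alternate in sign. In another direction, Jeon \cite{J} studied orthogonal and symplectic orbit closures through isotropic degeneracy loci.

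These results raise the question of what the general formula is, and of when it is positive.

\subsection{Results}
Let $\sigma_w$ be the SSM class of the Schubert cell of codimension $\ell(w)$ in $G/B$.
\begin{itemize}
\item {\bf (all symmetric pairs)} For every orbit $O$ of a symmetric subgroup, the coefficient of $\sigma_w$ in $\ssm(O)$ is a signed count over orthogonal sets of real inversions of $w$ (Theorem \ref{thm:main}).
\item {\bf (all flagged degeneracy loci)} For $\Sp_N$ and $\Ort_N$ this count has no cancellation. The coefficients are $0$ or $1$ in the first case, and $0$ or alternating powers of $2$ in the second (Theorem \ref{thm:OSp}).
\item {\bf (Schur alternation)} Conjecture 6.1 of \cite{PR} holds. Already the expansions in $P$- and $Q$-functions alternate, and we give all of their coefficients (Theorem \ref{thm:Q}, Corollary \ref{cor:alt}).
\item {\bf (classification)} All orbits of a spherical subgroup are $\sigma$-positive exactly when the subgroup has minimal rank (Theorem \ref{thm:class}). In that case the coefficients of the motivic Chern classes are transition probabilities of a Markov chain (Theorem \ref{thm:K}).
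\end{itemize}

The proofs are geometric and do not use the formulas of \cite{PR,R}. The operators of Section \ref{sec:csm} are those of Aluffi and Mihalcea \cite{AM}, and their action on orbits is a $q=1$ form of the Lusztig-Vogan Hecke module \cite{LV}. Signed sums over orthogonal roots also appear in Herb's formula for discrete series characters \cite{He}. Section \ref{sec:Q} combines Pragacz's push-forward method \cite{Pr} with local invariants that are equivalent to the Euler obstructions found in \cite{PR,Zh,LR}. We include short proofs of both ingredients.

\subsection{Plan of the paper}
Sections \ref{sec:orbits} and \ref{sec:csm} set up the orbits and the classes. The two formulas are proved in Sections \ref{sec:cayley} and \ref{sec:Q}. Section \ref{sec:pos} is about positivity, Section \ref{sec:appl} about Euler characteristics, and Section \ref{sec:K} about K theory and what remains open.

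\bigskip
\noindent{\bf Notation.} We work over $\C$, with rational cohomology. The group $G$ is connected reductive, $T\subset B$ are a maximal torus and a Borel subgroup, $W$ is the Weyl group, and $X=G/B$. We put $Y_w=B^-wB/B$, so that $\sigma_w=\ssm(Y_w)$. The Chern roots of $\GL_n$ are $\alpha_1,\ldots,\alpha_n$.

\section{The orbits}\label{sec:orbits}

\subsection{Spherical subgroups}
Let $H\subset G$ be a closed subgroup with finitely many orbits on $X$, and let $x_0$ be a point of the open orbit. Write $[x]$ for the orbit of $x$, viewed as a basis element of $\Z[H\backslash X]$. For a simple reflection $s$, let $\pi_s:X\to G/P_s$ be the $\PP^1$-bundle, and call its fiber $L_s(x)$ through $x$ a {\em line}. Define a linear operator on $\Z[H\backslash X]$ by
\begin{equation}\label{eq:action}
[x]\cdot s=\sum_O \chi\bigl(O\cap L_s(x)\bigr)\,[O]-[x].
\end{equation}

\subsection{Symmetric subgroups}\label{sec:sym}
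Let $\theta$ be an involution of $G$ and let $(G^\theta)^\circ\subset K\subset G^\theta$. Call $g\in G$ {\em adapted} if $gTg^{-1}$ is $\theta$-stable. The group $K$ has finitely many orbits on $X$, and each contains a point $gB$ with $g$ adapted \cite{RS}. For adapted $g$, the involution $\theta_g(h)=g^{-1}\theta(ghg^{-1})g$ preserves $T$. A root $\beta$ is {\em real for $g$} if $\theta_g\beta=-\beta$.

Let $\beta$ be real for $g$, and let $G_\beta$ be the corresponding subgroup, isomorphic to $\SL_2$ or $\PGL_2$. On $G_\beta$ the involution $\theta_g$ is conjugation by an element of order $2$ of $\PGL_2$. Hence $S=(G_\beta^{\theta_g})^\circ$ is a maximal torus of $G_\beta$, and the two Borel subgroups of $G_\beta$ containing $S$ are $\theta_g$-stable. The elements $c\in G_\beta$ that conjugate $T\cap G_\beta$ to $S$ give exactly two cosets, $gcT$ and $gcs_\beta T$. They are the {\em Cayley transforms} of $gT$ at $\beta$.

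The element $gc$ is adapted. Indeed, $\theta_{gc}$ agrees with $\theta_g$ on $(\ker\beta)^\circ$ and is the identity on $T\cap G_\beta$. This also shows that
\begin{equation}\label{eq:real}
\gamma \text{ is real for } gc\iff \gamma\text{ is real for $g$ and } \gamma\perp\beta .
\end{equation}

\subsection{The groups $\Ort_N$ and $\Sp_N$}\label{sec:OSp}
Let $G=\GL_N$ and let $K$ preserve a nondegenerate symmetric or skew-symmetric form. Suppose that the columns $v_1,\ldots,v_N$ of $g$ satisfy $\langle v_a,v_b\rangle\neq0$ exactly when $b=z(a)$, for an involution $z\in S_N$. The orbit of $gB$ depends only on $z$ and is denoted $O_z$. This parametrizes the $\Ort_N$-orbits by all involutions, and the $\Sp_N$-orbits by those without fixed points \cite{RS,Wy}. The open orbit corresponds to $z=1$ and to $z_0=(12)(34)\cdots(N-1\,N)$, respectively.

Such a $g$ is adapted, with $\theta_g\varepsilon_a=-\varepsilon_{z(a)}$, and $gwB\in O_{w^{-1}zw}$. The root $\varepsilon_a-\varepsilon_b$ is real exactly when $z$ fixes $a$ and $b$. Both Cayley transforms replace $v_a,v_b$ by isotropic vectors in their span, so both replace $z$ by $z\cdot(a\,b)$.

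\section{Segre-Schwartz-MacPherson classes}\label{sec:csm}

For a constructible function $f$ on a smooth variety $M$ put $\ssm(f)=\csm(f)/c(TM)$. For a subset we use its indicator function. We need the following properties, which also hold equivariantly \cite{M,O,Sch}.
\begin{enumerate}[(i)]
\item The class $\ssm(f)$ is linear in $f$, and its degree $0$ part is the generic value of $f$. If $Z$ is locally closed of pure dimension, then the lowest term of $\ssm(Z)$ is $[\overline Z]$.
\item The class $\csm$ commutes with proper push-forward. On functions, push-forward is Euler integration along the fibers.
\item The class $\ssm$ commutes with pull-back along smooth maps, and along maps transversal to a Whitney stratification for $f$.
\item Let $p:\widetilde Z\to Z\subset M$ be a resolution on which the normal bundle of the smooth locus extends to a quotient bundle $\mathcal N$ of $p^*TM$. Then the local Euler obstruction of $Z$ satisfies $\ssm(\Eu_Z)=p_*(1/c(\mathcal N))$.
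\item (Dubson-Kashiwara) If $f$ is constant on the connected strata $Z$ of a Whitney stratification, then $f=\sum_Z\eta_Z(f)\Eu_{\overline Z}$. Here $\eta_Z(f)$ is the value of $f$ on $Z$ minus the Euler integral of $f$ over the complex link of $Z$.
\end{enumerate}

By (i) the $\sigma_w$ form a basis of $H^*(X)$. Write $\ssm(f)=\sum_w c_w(f)\sigma_w$.

\begin{proposition}\label{prop:coeff}
Let $w=s_1\cdots s_l$ be any product of simple reflections. Then
\[
\sum_O c_w(O)\,[O]=[x_0]\cdot s_1\cdots s_l,
\]
where $O$ runs over the $H$-orbits.
\end{proposition}

\begin{proof}
For a constructible function $f$ put $\tau_sf=\pi_s^*\pi_{s*}f-f$. By (ii) and (iii), the class $\ssm(\tau_sf)$ is a linear function of $\ssm(f)$. A line meeting $Y_u$ is the union of a point and an affine line, one in $Y_u$ and the other in $Y_{us}$. Both have Euler characteristic $1$, so $\tau_s\mathbf 1_{Y_u}=\mathbf 1_{Y_{us}}$. It follows that $c_{us}(f)=c_u(\tau_sf)$ for all $f$ and $u$.

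Therefore $c_w(f)=c_e(\tau_{s_1}\cdots\tau_{s_l}f)$, which by (i) is the generic value of $\tau_{s_1}\cdots\tau_{s_l}f$. For $H$-invariant $f$ this is the value at $x_0$. On invariant functions $\tau_s$ is the transpose of \eqref{eq:action}, and the claim follows.
\end{proof}

\begin{remark}\rm\label{rem:GP}
By (iii), the SSM class of the cell $B^-wP/P$ pulls back to $\sum_{u\in W_P}\sigma_{wu}$. So its coefficient in the SSM class of a subset of $G/P$ is $c_w$ of the preimage of that subset in $X$. Formulas for $G/B$ thus cover every $G/P$.
\end{remark}

\section{Cayley formula for the SSM classes}\label{sec:cayley}

\subsection{Arbitrary symmetric pairs}
Let $H=K$ be as in Section \ref{sec:sym}. Fix an adapted $g_0$ with $g_0B$ in the open orbit.

\begin{lemma}\label{lem:step}
Let $g$ be adapted, let $\gamma$ be a simple root, and let $s=s_\gamma$. If $\gamma$ is not real for $g$, then $[gB]\cdot s=[gsB]$. If $\gamma$ is real for $g$, with Cayley transforms $gcT$ and $gcsT$, then
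\[
[gB]\cdot s=[gcB]+[gcsB]-[gsB].
\]
\end{lemma}

\begin{proof}
Conjugating $\theta$ and $K$, we may assume that $g=1$. Let $L=G_\gamma B/B$ be the line. If a torus of $K$ acts nontrivially on $L$, then the sum in \eqref{eq:action} reduces to its two fixed points. This is because their complement lies in one orbit and has Euler characteristic $0$.

If $\gamma$ is not real, then it is nontrivial on $(T^\theta)^\circ$. The fixed points of this torus are $B$ and $sB$, which gives the first formula.

If $\gamma$ is real, use the torus $S$ of Section \ref{sec:sym}, with fixed points $cB$ and $csB$. The stabilizers of $B$ and $sB$ in $G_\gamma$ are interchanged by $\theta$, so neither contains $S$. Hence $B$ and $sB$ lie in the open $S$-orbit of $L$, and $[B]=[sB]$. This gives the second formula.
\end{proof}

Let $w=s_1\cdots s_l$ be a reduced word, with simple roots $\gamma_1,\ldots,\gamma_l$. Its inversions are the roots $\beta_i=s_1\cdots s_{i-1}\gamma_i$.

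\begin{definition}
A subset $I\subset\{1,\ldots,l\}$ is {\em orthogonal} if the roots $\beta_i$, $i\in I$, are real for $g_0$ and pairwise orthogonal. For such $I$ put
\[
n(I)=\#\{j\notin I:\ \beta_j\text{ is real for $g_0$, and $\beta_j\perp\beta_i$ for all $i\in I$, $i<j$}\}.
\]
Let $\mathcal C(I)$ be the list of the $2^{|I|}$ cosets obtained from $g_0T$ by successive Cayley transforms at $\beta_i$, $i\in I$, in increasing order of $i$.
\end{definition}

These transforms are defined because of \eqref{eq:real}.

\begin{theorem}\label{thm:main}
For every $K$-orbit $O$ on $G/B$, the coefficient of $\sigma_w$ in $\ssm(O)$ is
\[
c_w(O)=\sum_{I\ \mathrm{orthogonal}}(-1)^{n(I)}\ \#\{gT\in\mathcal C(I):\ gwB\in O\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:coeff} we must show that
\[
[g_0B]\cdot s_1\cdots s_l=\sum_I(-1)^{n(I)}\sum_{gT\in\mathcal C(I)}[gwB].
\]
This is clear for $l=0$. Assume it for $u=s_1\cdots s_{l-1}$, and apply $s_l$ to a term $[guB]$ with $gT\in\mathcal C(I)$. The element $gu$ is adapted, and $\gamma_l$ is real for $gu$ exactly when $\beta_l$ is real for $g$. By \eqref{eq:real}, this happens exactly when $I\cup\{l\}$ is orthogonal.

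If $I\cup\{l\}$ is not orthogonal, then Lemma \ref{lem:step} gives $[gwB]$, and $n(I)$ is unchanged.

Otherwise let $g'T$ and $g''T=g's_{\beta_l}T$ be the Cayley transforms of $gT$ at $\beta_l$. Those of $guT$ at $\gamma_l$ are $g'uT$ and $g''uT$. Since $s_{\beta_l}u=w$, the lemma gives $[g'wB]+[g''wB]-[gwB]$. The first two terms belong to $I\cup\{l\}$ and keep the old sign. The last one belongs to $I$, for which $n(I)$ has grown by one.
\end{proof}

\subsection{Orbits of $\Sp_N$ and $\Ort_N$}

\begin{theorem}\label{thm:OSp}
For $K=\Sp_N$ we have
\[
\ssm(O_z)=\sum_{w:\ w^{-1}z_0w=z}\sigma_w .
\]
For $K=\Ort_N$ and $z=(i_1\,j_1)\cdots(i_m\,j_m)$ with $i_k<j_k$, we have
\[
\ssm(O_z)=2^m\sum_{w:\ w(i_k)>w(j_k)\ \forall k}(-1)^{\ell(w)-\codim O_z}\,\sigma_w .
\]
\end{theorem}

\begin{proof}
We use Section \ref{sec:OSp}. For $\Sp_N$ no root is real for $g_0$, so only $I=\emptyset$ occurs.

For $\Ort_N$ all roots are real for $g_0$. In one-line notation, the $i$th letter of a reduced word swaps two adjacent entries $a<b$, and $\beta_i=\varepsilon_a-\varepsilon_b$. Each inverted pair of entries is swapped exactly once. So an orthogonal set $I$ is a set of disjoint inverted pairs. For every $gT\in\mathcal C(I)$, the flag $gwB$ lies in the orbit whose $2$-cycles are the positions of these pairs in $w$. Thus $c_w(O_z)=0$ unless $w(i_k)>w(j_k)$ for all $k$. In that case a single $I$ contributes, and $c_w(O_z)=(-1)^{n(I)}2^m$.

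To find the sign, keep the following arrangement of $1,\ldots,N$ while reading the word. First list the pairs of $I$ met so far, each in increasing order. Then list the remaining entries in their current order. A letter in $I$ moves an adjacent increasing pair to the first part, which is an even permutation. A letter counted by $n(I)$ transposes two entries. The other letters change nothing. Hence $(-1)^{n(I)}$ is the sign of
\[
w(j_1),w(i_1),\ldots,w(j_m),w(i_m),w(f_1),w(f_2),\ldots,
\]
where $f_1<f_2<\cdots$ are the fixed points of $z$. This sign is $(-1)^{\ell(w)}\epsilon(z)$, with $\epsilon(z)$ independent of $w$. The lowest term $[\overline O_z]$ is effective and nonzero, so $\epsilon(z)=(-1)^{\codim O_z}$.
\end{proof}

\begin{example}\rm
The closed $\Ort_3$-orbit has class $2(\sigma_{231}+\sigma_{312}-\sigma_{321})$. The coefficient of the point class is $-6$. This agrees with the orbit being a smooth rational curve with normal bundle of degree $6$.
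\end{example}

\subsection{Flagged degeneracy loci}\label{sec:flagged}
Let $\Omega$ be an orbit of the Borel subgroup of $\GL_n$ on $\LCn$ or $\SCn$, and let $J$ be the Gram matrix of the form on $\C^N$. The map $A\mapsto A^TJA$ is a submersion on injective $N\times n$ matrices. By (iii), the equivariant class $\ssm(\Omega)$, evaluated on the dual of the tautological flagged bundle of rank $n$, is therefore $\sum_z\ssm(O_z)$. The sum is over those $z$ whose Gram matrix has its upper left $n\times n$ corner in $\Omega$. This evaluation is injective in degrees at most $N-n$. Letting $N$ grow, Theorem \ref{thm:OSp} gives the universal SSM class of every flagged symmetric or skew-symmetric degeneracy locus.

\begin{example}\rm
To forget the flag, apply Remark \ref{rem:GP} to the Grassmannian permutation with $w(i)=\lambda_{n+1-i}+i$ for $i\le n$. The corank is the number of $2$-cycles with $i_k\le n<j_k$.

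The coefficient of $\st_\lambda$ in $\ssm(\Sigma^\wedge_{n,r})$ is $1$ if exactly $r$ of the pairs $\{2a-1,2a\}$ meet $\{w(1),\ldots,w(n)\}$ in one element, and is $0$ otherwise. This is the dimer formula of \cite{R}. For $\Sigma^S_{n,r}$ we get $2^r$ times a signed count of placements of $r$ rooks on $\lambda$. For $\lambda=(2,1)$ and $r=0,1,2$ the values are $-1,-2,4$, as in \cite{PR}.
\end{example}

\section{$Q$-function formula for the SSM classes}\label{sec:Q}

We return to the $\GL_n$-orbits in $\SCn$ and $\LCn$, whose elements we view as forms on $\C^{n*}$. For a strict partition $\nu$ with $k\le n$ nonzero parts, recall that $Q_\nu=2^kP_\nu$ and
\begin{equation}\label{eq:P}
P_\nu=\sum_{w\in S_n/S_{n-k}}w\Bigl(\alpha_1^{\nu_1}\cdots\alpha_k^{\nu_k}\prod_{a\le k,\ a<b\le n}\frac{\alpha_a+\alpha_b}{\alpha_a-\alpha_b}\Bigr).
\end{equation}

\begin{definition}
For partitions $\mu$ with at most $j$ parts, define $d^S_{j,\mu}$ and $d^\wedge_{j,\mu}$ by
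\[
\prod_{a\le b\le j}\frac1{1-x_a-x_b}=\sum_\mu d^S_{j,\mu}s_\mu(x),\qquad
\prod_{a<b\le j}\frac1{1-x_a-x_b}=\sum_\mu d^\wedge_{j,\mu}s_\mu(x).
\]
For $j=2m+e$ with $e\in\{0,1\}$ put
\[
\eta_j^S(t)=(t-1)^e(t^2-1)^m,\qquad \eta^\wedge_j(t)=t^e(t^2-1)^m .
\]
\end{definition}

The numbers $d_{j,\mu}$ are nonnegative. Indeed, they are the Schubert coefficients of $1/c(\mathcal N^*)$, where $\mathcal N$ is the symmetric or exterior square of the rank $j$ quotient bundle on a large Grassmannian, and this class is effective because $\mathcal N$ is globally generated. Closed expressions for them are given in \cite{Pr,LLT}.

\begin{theorem}\label{thm:Q}
We have
\begin{align*}
\sum_r t^r\ssm(\Sigma^S_{n,r})&=\sum_{j\le n}\eta_j^S(t)\sum_\mu(-1)^{|\mu|}d^S_{j,\mu}\,Q_{\mu+(j,\ldots,2,1)},\\
\sum_r t^r\ssm(\Sigma^\wedge_{n,r})&=\sum_{\substack{j\le n\\ n-j\ \mathrm{even}}}\eta_j^\wedge(t)\sum_\mu(-1)^{|\mu|}d^\wedge_{j,\mu}\,P_{\mu+(j-1,\ldots,1,0)} .
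\end{align*}
In each formula, every strict partition occurs at most once.
\end{theorem}

\begin{proof}
Write $\Sigma_j$ for the corank $j$ orbit in either case, and let $f=\sum_r t^r\mathbf 1_{\Sigma_r}$. We apply (v) and then (iv).

A normal slice to $\Sigma_j$ is the space $V_j$ of $j\times j$ matrices of the same type, stratified by corank. The strata are cones, so the Euler integral over the complex link equals the integral over the affine hyperplane $\{h=1\}$, for generic $h\in V_j^*$. Any $h$ of maximal rank is generic, since these form the open $\GL_j$-orbit.

Let $j=2m+e$. Choose a basis consisting of $u_1,v_1,\ldots,u_m,v_m$ and, if $e=1$, one more vector $u_0$. Let $(\C^*)^m$ act with opposite weights on $u_i$ and $v_i$, and trivially on $u_0$. The fixed tensors are
\[
\textstyle\sum_i a_i\,u_iv_i+a_0u_0^2\qquad\text{or}\qquad\sum_i a_i\,u_i\wedge v_i,
\]
where $a_0$ occurs only in the symmetric case with $e=1$. Let $h$ be the invariant linear form given by the sum of all the $a_i$. It has maximal rank.

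The Euler integral can be computed on the fixed tensors. The part of $\{h=1\}$ where a given set of $k\geq1$ coordinates is nonzero, and the others vanish, has Euler characteristic $(-1)^{k-1}$. So this set contributes $(-1)^kt^{\text{corank}}$ to $\eta_{\Sigma_j}(f)$. The value $t^j$ of $f$ at the origin supplies the term with $k=0$. A vanishing $a_i$ adds $2$ to the corank for $i\geq1$, and a vanishing $a_0$ adds $1$. In the skew-symmetric case $u_0$ always adds $1$. Summing over all sets, we get $\eta_{\Sigma_j}(f)=\eta_j(t)$.

Next, resolve $\overline\Sigma_j$ by the pairs $(U,\psi)$, where $U\in\Gr_j(\C^{n*})$ lies in the kernel of $\psi$. Restriction of forms to $U$ extends the normal bundle of $\Sigma_j$ to the quotient bundle $\mathcal N=S^2U^*$ or $\Lambda^2U^*$. By (iv),
\[
\ssm(\Eu_{\overline\Sigma_j})=\sum_\mu(-1)^{|\mu|}d_{j,\mu}\,p_*s_\mu(U^*).
\]
In the skew-symmetric case, equivariant localization gives
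\[
p_*s_\mu(U^*)=\sum_{|I|=j}s_\mu(\alpha_I)\prod_{a<b\in I}(\alpha_a+\alpha_b)\prod_{a\in I,\ b\notin I}\frac{\alpha_a+\alpha_b}{\alpha_a-\alpha_b}.
\]
By the bialternant formula for $s_\mu$, this is the right side of \eqref{eq:P} with $k=j$ and $\nu=\mu+(j-1,\ldots,0)$. If $\mu_j>0$ it equals $P_\nu$. If $\mu_j=0$, first sum over the choice of the $j$th variable among the remaining $n-j+1$. We again obtain $P_\nu$, because
\[
\sum_a\prod_{b\ne a}\frac{x_a+x_b}{x_a-x_b}=1
\]
for an odd number of variables. (Apply the residue theorem to $\frac1{2\zeta}\prod_b\frac{\zeta+x_b}{\zeta-x_b}$.) In the symmetric case each summand has the extra factor $\prod_{a\in I}2\alpha_a$, and we obtain $Q_{\mu+(j,\ldots,1)}$.

Finally, the index of $Q$ has exactly $j$ nonzero parts. The index of $P$ has $j$ or $j-1$, and the parity of $j$ is fixed. So the index determines $j$ and $\mu$.
\end{proof}

\begin{example}\rm
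We obtain
\begin{align*}
\ssm(\Sigma^S_{n,0})&=1-Q_1+2Q_2-(4Q_3+Q_{21})+(8Q_4+3Q_{31})-\cdots,\\
\ssm(\Sigma^\wedge_{n,0})&=1-P_1+P_2-(P_3+P_{21})+\cdots,
\end{align*}
in agreement with the Schur expansions in \cite[Section 6]{PR}.
\end{example}

\section{Positivity}\label{sec:pos}

\subsection{Schur expansions}

\begin{corollary}\label{cor:alt}
Let $\Sigma$ be $\Sigma^S_{n,r}$ or $\Sigma^\wedge_{n,r}$. The degree $k$ part of $(-1)^{k-\codim\Sigma}\ssm(\Sigma)$ is a nonnegative combination of $P$-functions, and hence of Schur functions. In particular, \cite[Conjecture 6.1]{PR} holds.
\end{corollary}

\begin{proof}
A nonzero coefficient of $t^r$ in $\eta^S_j$ has sign $(-1)^{\lceil j/2\rceil-\lceil r/2\rceil}$. In $\eta^\wedge_j$ it has sign $(-1)^{\lfloor j/2\rfloor-\lfloor r/2\rfloor}$. Modulo $2$ we have $\binom{j+1}2\equiv\lceil j/2\rceil$ and $\binom j2\equiv\lfloor j/2\rfloor$. So in both cases the sign is $(-1)^{\codim\Sigma_j-\codim\Sigma_r}$. The term $(j,\mu)$ of Theorem \ref{thm:Q} has degree $|\mu|+\codim\Sigma_j$, which proves the first claim. The $P$-functions are Schur positive \cite{St}.
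\end{proof}

The argument says that the characteristic cycle of $\mathbf 1_\Sigma$ is effective up to sign. This is the hypothesis of the general alternation theorem of \cite{AMSS}, so it also answers the question in \cite{PR} of whether that theorem applies.

\subsection{Expansions in SSM classes of Schubert cells}

\begin{theorem}\label{thm:class}
Let $H$ have finitely many orbits on $G/B$. The following are equivalent.
\begin{enumerate}[(a)]
\item $c_w(O)\ge0$ for all $w$ and all orbits $O$.
\item For every $w$, one orbit has $c_w(O)=1$ and all others have $c_w(O)=0$.
\item Every line has all of its points, or all but one, in a single orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator \eqref{eq:action} preserves the sum of the coefficients. So for fixed $w$ the $c_w(O)$ are integers with sum $1$, and (a) is equivalent to (b). Under (c), the operator \eqref{eq:action} fixes an orbit that contains the line, and otherwise interchanges the two orbits that meet it. Hence (c) implies (b).

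Assume (b), and let $\mathcal R$ be the set of orbits with $c_w(O)=1$ for some $w$. By Proposition \ref{prop:coeff}, it contains the open orbit and is mapped to itself by every $s$. Suppose that $O'\in\mathcal R$ is dense in a line $L$ of type $s$. The coefficient of $[O']$ in $[O']\cdot s$ is $1-\#(L\setminus O')$, and it is nonnegative. So $L\setminus O'$ has at most one point.

It remains to show that every orbit $O$ is in $\mathcal R$. We use descending induction on the dimension. If $O$ were dense in every line that meets it, then $\overline O$ would be a union of lines of each type, and so would be all of $X$. Hence, if $O$ is not open, some line $L_s(x)$ with $x\in O$ has a dense orbit $O'$ of larger dimension. By induction $O'\in\mathcal R$. Then $L_s(x)\setminus O'=\{x\}$, so $[O]=[O']\cdot s$ and $O\in\mathcal R$.
\end{proof}

We say that $H$ has {\em minimal rank} if (c) holds. For connected $H$ this is the standard notion \cite{Re}. It includes the parabolic subgroups, which account for the positivity proved in \cite{FR} for linear maps. Ressayre \cite{Re} showed that, up to products and isogeny, the nontrivial pairs $(G,H)$ of minimal rank with $G$ semisimple and $H$ connected reductive are
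\[
(H\times H,H),\quad(\SL_{2n},\Sp_{2n}),\quad(\SO_{2n},\SO_{2n-1}),\quad(\SO_7,G_2),\quad(E_6,F_4).
\]
So the positivity for skew-symmetric forms belongs to a short list.

\begin{example}\rm
Positivity also fails for quivers, in the usual Buch-Fulton variables. Consider maps $E_1\to E_2\to E_3\to E_4$ between spaces of dimensions $1,2,2,1$, and put $y_i=c_1(E_{i+1}-E_i)$. The open orbit is the complement of two divisors, given by the middle determinant and the total composition. Its SSM class is $1-y_2-(y_1+y_2+y_3)+\cdots$. Since $\st_0=1-s_1+\cdots$, in any expansion in the products $\prod_i\st_{\lambda^i}(E_{i+1}-E_i)$ the coefficient of $\st_0\st_1\st_0$ is $-1$.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{General Schubert cells}
Let $C_w$ be the cell of flags in relative position $w$ to $x_0$. For a reduced word of $w$, the sequences $x_0,\ldots,x_l$ with $x_i\in L_{s_i}(x_{i-1})\setminus\{x_{i-1}\}$ correspond bijectively to their endpoints in $C_w$. Proposition \ref{prop:coeff} therefore says that
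\[
\chi(O\cap C_w)=c_w(O).
\]
Thus Theorem \ref{thm:main} computes the Euler characteristic of the intersection of any symmetric orbit with a Schubert cell in general position. When the intersection is finite, this is the number computed by Brion's formula.

\subsection{Degeneracy loci}
Let $A$ be a rank $n$ bundle on a smooth projective variety $M$. Let $\psi:A^*\to A$ be symmetric or skew-symmetric, and transversal to the rank strata. Its corank $r$ locus $D_r$ satisfies $\chi(D_r)=\int_Mc(TM)\ssm(\Sigma_r)(A)$, and Theorem \ref{thm:Q} makes this explicit. If $M$ is an abelian variety and $A$ is nef, then Corollary \ref{cor:alt} and the Fulton-Lazarsfeld inequalities \cite{FL} give
\[
(-1)^{\dim M-\codim\Sigma_r}\chi(D_r)\ge0 .
\]

\section{K theory and future directions}\label{sec:K}

\subsection{Motivic Chern classes}
Let $\mC$ be the motivic Chern class of \cite{BSY}, and put $q=-y$. Assume that $H$ has minimal rank. For a given $s$, each orbit is either a union of lines or belongs to a pair $O^+,O^-$. Each line meeting the pair has one point in $O^-$ and the rest in $O^+$.

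Define a random step of type $s$ as follows. A union of lines stays where it is. The orbit $O^+$ moves to $O^-$. The orbit $O^-$ moves to $O^+$ with probability $q$, and stays with probability $1-q$.

\begin{theorem}\label{thm:K}
Let $p_w(O)\in\Z[q]$ be the probability that the steps $s_1,\ldots,s_l$ of a reduced word of $w$ lead from the open orbit to $O$. Then
\[
\mC(O)=\sum_w p_w(O)\mC(Y_w).
\]
\end{theorem}

\begin{proof}
Consider the operator $R_s=\lambda_y(T^*_{\pi_s})\,\pi_s^*\pi_{s*}-q$ on $K(X)\otimes\Q(y)$. The class $\mC$ commutes with proper push-forward. It commutes with smooth pull-back up to $\lambda_y$ of the relative cotangent bundle, and an affine line bundle multiplies it by $q$ \cite{BSY}. The orbit $O^-$ is a section of $\pi_s$ over its image, and $O^+$ is the complementary affine line bundle. Hence
\[
R_s\mC(O^+)=q\mC(O^-),\qquad R_s\mC(O^-)=\mC(O^+)+(1-q)\mC(O^-),
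\]
and $R_s$ fixes the class of a union of lines. So $R_s\mC(O)=\sum_{O'}\mathrm{Prob}(O'\to O)\mC(O')$.

The classes $\mC(Y_w)$ form a basis by triangularity. Let $a_w$ be the coordinate functions. The formulas above apply to $O^+=Y_u$ and $O^-=Y_{us}$ when $us>u$, and they give $a_{us}=a_u\circ R_s$. Thus $a_w=a_e\circ R_{s_1}\cdots R_{s_l}$. Comparing ranks shows that $a_e(\mC(O'))$ is $1$ for the open orbit and $0$ for the others. Therefore $a_w(\mC(O))=p_w(O)$.
\end{proof}

For $H=\Sp_N$ this covers all flagged skew-symmetric loci. It deforms the probabilistic interpretation in \cite{R}, which is the case $q=1$.

\subsection{Open problems}
We have no K-theoretic version of Theorem \ref{thm:main} outside minimal rank. For $\Ort_N$ the two Cayley transforms form a double cover, so one expects the nontrivial local systems of \cite{LV} to enter. Our results also do not settle Kumar's conjecture \cite{Ku} that the CSM classes of Richardson cells are Schubert positive. Those cells are intersections of orbits of two different Borel subgroups.

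\end{document}
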